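# Stochastic switching in infinite dimensions without contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a process that follows two semiflows alternately for independent random times. Lawley, Mattingly, and Reed proved that it converges in distribution when the flows contract on average. We replace this sufficient condition by necessary and sufficient ones. If the mean log-Lipschitz constant is at most zero, the process converges exactly when it is tight and non-resonant, and the threshold zero is sharp. For affine flows the same criterion, applied to all initial conditions, needs no contraction hypothesis. For self-adjoint parabolic PDEs with switching boundary conditions, we need neither a spectral gap nor compactness: solutions converge if and only if they are bounded in probability. We reduce this condition to a deterministic one when the holding times have tails $O(t^{-3})$, and show that this tail bound is optimal.

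## 1. Introduction

When does a parabolic equation whose boundary condition flips at random times settle into a statistical steady state? In abstract form, a process $u(t)$ follows a flow $\Phi^0$ for a random time $\tau_0$, then a flow $\Phi^1$ for a random time $\tau_1$, and repeats. One cycle acts by the random map $G=\Phi^1_{\tau_1}\circ\Phi^0_{\tau_0}$.

Lawley, Mattingly, and Reed [18, Theorem 2.4] proved that $u(t)$ converges in distribution if $\mathbb E\log\operatorname{Lip}(G)<0$, under moment and non-arithmeticity conditions. For PDEs they obtain this contraction from a spectral gap. No gap is available for diffusion in an unbounded exterior domain.

Contraction is also the usual hypothesis in related work. For Markovian switching it yields exponential rates [2, 5, 6]. For iterated random functions it yields a stationary law under a displacement condition [8, 9], which was recently relaxed in [11]. Bougerol and Picard [4] showed that it is necessary for irreducible affine recursions in finite dimensions.

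Less is known without contraction. Peigné and Woess [21] studied recurrence and invariant Radon measures on proper spaces when $\mathbb E\log\operatorname{Lip}(G)=0$. Hermer, Luke, and Sturm [13] proved convergence for averaged maps of Euclidean space that have an invariant law. These results concern discrete time, and convergence in discrete time does not imply convergence of $u(t)$. Kesten's renewal theorem [16] passes to continuous time under recurrence, continuity, and aperiodicity assumptions.

We prove three criteria.

1. If $\mathbb E\log\operatorname{Lip}(G)\le0$, convergence is equivalent to tightness together with the absence of resonance. For affine flows this holds with no bound on $\operatorname{Lip}(G)$, provided all initial conditions are considered together (Theorem 2.1).
2. For self-adjoint parabolic problems with non-arithmetic cycle length, convergence is equivalent to boundedness in probability (Theorem 3.1).
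3. If in addition the holding times have tails $O(t^{-3})$, convergence is equivalent to two deterministic conditions. When one boundary condition is homogeneous, as in [18], these say only that the equation for the mean has a steady state (Theorem 3.3).

We do not obtain rates of convergence. Section 2 treats the abstract process and Section 3 treats PDEs. Section 4 shows that the tail bound cannot be weakened and works out the following two examples.

**Example 1.** Let $u$ solve $\partial_tu=\Delta u$ outside the unit ball of $\mathbb R^n$, $n\ge2$. At exponential times, the boundary condition switches between $\partial_\nu u=1$ and $u=0$. This is a one-terminal version of the neurotransmitter model proposed in [18]. For $L^2$ initial data, $u(t)$ converges in distribution in $L^2$ if and only if $n\ge5$. For every $n\ge3$ there is an explicit multiple $w$ of $|x|^{2-n}$ such that $u(t)-w$ converges whenever $u(0)-w\in L^2$.

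**Example 2.** Let both flows be the left shift on $L^2((0,\infty),(1+\epsilon s)^{-2}ds)$, and start from $\sin\log(1+s)$. With standard exponential holding times, $\mathbb E\log\operatorname{Lip}(G)\le2\epsilon$ and the Lyapunov exponent is zero. The process is tight and non-resonant, but it does not converge.

## 2. Abstract setting

### 2.1. The discrete-time and continuous-time processes

Let $(X,d)$ be a complete separable metric space and let $\Phi^0,\Phi^1$ be semiflows on $X$. Thus $(t,y)\mapsto\Phi^i_t(y)$ is continuous, $\Phi^i_0$ is the identity, and $\Phi^i_{t+s}=\Phi^i_t\circ\Phi^i_s$.

Let $(\tau_0^k,\tau_1^k)_{k\ge1}$ be independent with common law $\mu_0\times\mu_1$ on $(0,\infty)^2$. Assume that the means $m_0,m_1$ are finite, and put $m=m_0+m_1$. Define
$$T_k=\tau_0^k+\tau_1^k,\qquad S_n=T_1+\dots+T_n,\qquad N_t=\max\{n\ge0:S_n\le t\},$$
$$G_k=\Phi^1_{\tau_1^k}\circ\Phi^0_{\tau_0^k},\qquad \varphi^n=G_n\circ\dots\circ G_1,\qquad \varphi^{-n}=G_1\circ\dots\circ G_n.$$
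We omit the index $k$ for a generic cycle. For each fixed $n$ and $y$, reversing the first $n$ cycles gives
$$(\varphi^n(y),S_n)=_d(\varphi^{-n}(y),S_n).\tag{2.1}$$
We call $T$ *arithmetic* if $T\in\delta\mathbb Z$ almost surely for some $\delta>0$.

Fix $u_0\in X$. For $t\ge0$ put $s=t-S_{N_t}$, $\sigma=\tau_0^{N_t+1}$, and $y=\varphi^{N_t}(u_0)$. The state, the mode, and the time since the last switch are
$$Z_t=(u(t),J_t,a_t)=\begin{cases}(\Phi^0_s(y),\,0,\,s),&s<\sigma,\\ (\Phi^1_{s-\sigma}\circ\Phi^0_\sigma(y),\,1,\,s-\sigma),&s\ge\sigma.\end{cases}$$

A probability measure $\pi$ on $X$ is *invariant* if $G(Y)\sim\pi$ when $Y\sim\pi$ is independent of $G$. Let $\pi_n$ be the average of the laws of $\varphi^k(u_0)$, $0\le k<n$. Since $G$ is continuous, every weak limit point of $(\pi_n)$ is invariant.

Given an invariant $\pi$, take independent variables $Y_1\sim\pi$, $\tau_0\sim\mu_0$, $\xi\sim\text{Bernoulli}(m_1/m)$, and $a^0,a^1$, where $a^i$ has density $\mathbb P(\tau_i>a)/m_i$. Put $Y_0=\Phi^0_{\tau_0}(Y_1)$ and
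$$\bar Z_\pi=\big(\Phi^\xi_{a^\xi}(Y_{1-\xi}),\ \xi,\ a^\xi\big).$$
The first two coordinates have the form of the limit in [18].

### 2.2. Necessary and sufficient conditions for convergence

We call the process *tight* if the laws of $u(t)$, $t\ge0$, are tight. It is *bounded in probability* if $\sup_t\mathbb P(d(u(t),u_0)>R)\to0$ as $R\to\infty$. It is *resonant* if there are a real $\theta\ne0$ and a bounded continuous $\psi:X\to\mathbb C$ with $\psi(u_0)\ne0$ and
$$\psi(y)=\mathbb E\big[e^{-\mathrm i\theta T}\psi(G(y))\big]\quad\text{for all }y\in X.\tag{2.2}$$

Informally, a resonant process carries a clock that the switching does not disturb. An arithmetic $T$ gives a resonance with $\psi=1$. So does $\Phi^0_t(y)=\Phi^1_t(y)=e^{\mathrm it}y$ on the unit circle, with $\psi(y)=y$ and any holding times.

Consider three alternative hypotheses.

- **(a)** The maps $\Phi^i_t$ are Lipschitz, uniformly for $t$ in bounded sets, and $\mathbb E\log\operatorname{Lip}(\varphi^r)\in[-\infty,0]$ for some $r\ge1$.
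- **(b)** $X$ is a Banach space, the maps $\Phi^i_t$ are affine, and the process is tight for every initial condition.
- **(c)** For every $y$, $\ \sup_t\mathbb E[1\wedge d(\varphi^{N_t}(y),\varphi^{N_t}(y'))]\to0$ as $y'\to y$.

**Theorem 2.1.**

(i) *If $Z_t$ converges in distribution as $t\to\infty$, then the process is tight and non-resonant.*

(ii) *Assume (a), (b), or (c). If the process is tight and non-resonant, then $\pi_n$ converges weakly to an invariant law $\pi$, and $Z_t\to_d\bar Z_\pi$.*

(iii) *Assume (a) and $\mathbb P(\operatorname{Lip}(\varphi^r)=1)<1$. Then $Z_t$ converges in distribution if and only if the process is bounded in probability and $T$ is non-arithmetic. In that case $\pi$ is the only invariant law.*

In particular, an affine system converges from every initial condition if and only if it is tight and non-resonant from every initial condition.

The contracting case is recovered as follows. Its proof does not use the semigroup law, which is not assumed in [18].

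**Corollary 2.2.** *Suppose $\mathbb E\log\operatorname{Lip}(G)<0$, $\mathbb E\log^+d(G(u_0),u_0)<\infty$, and $T$ is non-arithmetic. Then $Z_t\to_d\bar Z_\pi$, where $\pi$ is the law of $\lim_n\varphi^{-n}(u_0)$.*

*Remark.* Non-arithmeticity must be imposed on $T$, whereas the arXiv version of [18] imposes it on $\mu_0$ and $\mu_1$ separately. Let $\tau_0$ be uniform on $\{\sqrt2,1+\sqrt2\}$ and $\tau_1$ uniform on $\{2-\sqrt2,3-\sqrt2\}$. Both laws are non-arithmetic, but $T$ is an integer. The lattice renewal theorem gives $\mathbb P(J_k=0)\to5/6$ and $\mathbb P(J_{k+1/2}=0)\to1/2$ along the integers.

Resonance is often easy to exclude, for instance under exponential switching.

**Proposition 2.3.** *Suppose that, for some $i$, the support of $\mu_i$ contains a half-line and $\lim_{t\to\infty}\Phi^i_t(y)$ exists for every $y$. Then a tight process is non-resonant.*

The proofs rely on Lemmas 2.4–2.10, which are proved in Section 2.3. Throughout, $f$ is a bounded Lipschitz function on $X$, $g\in C_c(\mathbb R)$, and
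$$F(y,t)=\mathbb E\sum_{n\ge0}f(\varphi^n(y))\,g(t-S_n).$$
By Lemma 2.6, convergence to $\bar Z_\pi$ follows once we find a probability measure $\pi$ such that
$$\lim_{t\to\infty}F(u_0,t)=\frac{\pi(f)}m\int g\qquad\text{for all }f,g.\tag{2.3}$$

*Proof of Theorem 2.1.* (i) The paths of $u$ are continuous, so the law of $u(t)$ extends continuously to $t\in[0,\infty]$. Prokhorov's theorem gives tightness.

Let $\psi$ satisfy (2.2) with $\theta\ne0$. Stopping the bounded martingale $e^{-\mathrm i\theta S_n}\psi(\varphi^n(u_0))$ at $N_t+1$ gives
$$e^{\mathrm i\theta t}\psi(u_0)=\mathbb E\big[e^{-\mathrm i\theta(S_{N_t+1}-t)}\psi(\varphi^{N_t+1}(u_0))\big]=\mathbb E\Psi(Z_t),$$
where
$$\begin{aligned}\Psi(y,0,a)&=\mathbb E\big[e^{-\mathrm i\theta(T-a)}\psi(\Phi^1_{\tau_1}\circ\Phi^0_{\tau_0-a}(y))\mid\tau_0>a\big],\\ \Psi(y,1,a)&=\mathbb E\big[e^{-\mathrm i\theta(\tau_1-a)}\psi(\Phi^1_{\tau_1-a}(y))\mid\tau_1>a\big].\end{aligned}$$
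Set $\Psi=0$ when the conditioning event is null. The function $\Psi$ is bounded, and it is continuous at $(y,j,a)$ whenever $\mathbb P(\tau_j>a)>0=\mathbb P(\tau_j=a)$.

The limit law of $(J_t,a_t)$ equals the limit of its time averages. By the renewal reward theorem this is the law of $(\xi,a^\xi)$. Hence the discontinuities of $\Psi$ are null for the limit of $Z_t$, and $\mathbb E\Psi(Z_t)$ converges. This forces $\psi(u_0)=0$.

(ii), *under (b) or (c).* By Lemma 2.9 we may assume (c). By Lemma 2.10, $F(u_0,t)=p(t)+o(1)$ with $p$ almost periodic. Fix $\theta\ne0$ and define
$$\psi_n(y)=\frac1n\sum_{k<n}\mathbb E\big[e^{-\mathrm i\theta S_k}f(\varphi^k(y))\big],\qquad c_n(y)=\frac1{nm}\int_0^{nm}e^{-\mathrm i\theta t}F(y,t)\,dt.\tag{2.4}$$
The Fourier coefficient of $p$ at $\theta$ is $\lim_n c_n(u_0)$. By Lemma 2.5, $c_n-\hat g(\theta)\psi_n/m\to0$, where $\hat g(\theta)=\int e^{-\mathrm i\theta s}g(s)\,ds$. So the coefficient vanishes if $\hat g(\theta)=0$.

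Suppose $\hat g(\theta)\ne0$. The $c_n$ are uniformly bounded and equicontinuous by Lemma 2.10. Hence a subsequence of $(\psi_n)$ converges pointwise to a bounded continuous $\psi$. Since
$$\mathbb E[e^{-\mathrm i\theta T}\psi_n(G(y))]-\psi_n(y)=O(1/n),$$
the limit satisfies (2.2). Non-resonance gives $\psi(u_0)=0$, so the coefficient vanishes again.

Thus $p$ is constant and $F(u_0,t)$ converges. Lemma 2.5 with $\theta=0$ shows that $\pi_n(f)$ converges and that the limit of $F(u_0,t)$ is $m^{-1}\lim_n\pi_n(f)\int g$. The sequence $(\pi_n)$ is tight by Lemma 2.4, so (2.3) holds.

(ii), *under (a), and* (iii). Suppose first that $\operatorname{Lip}(\varphi^r)=1$ almost surely. Grouping the maps into blocks of length $r$ gives $\sup_n\operatorname{Lip}(\varphi^n)\le\max_{0\le j<r}\operatorname{Lip}(\varphi^j)<\infty$ almost surely. So (c) holds.

Otherwise, $\log\operatorname{Lip}(\varphi^{-kr})$ is bounded above by a random walk whose steps have nonpositive mean and are not identically zero. Such a walk has infimum $-\infty$ almost surely [10, Chapter XII]. Lemmas 2.4 and 2.8 then give (2.3) and uniqueness, provided the process is bounded in probability and $T$ is non-arithmetic. Both conditions hold for a tight non-resonant process. Together with (i), this proves (ii) and (iii). ∎

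*Proof of Corollary 2.2.* We have
$$d(\varphi^{-n-1}(u_0),\varphi^{-n}(u_0))\le d(G_{n+1}(u_0),u_0)\prod_{k\le n}\operatorname{Lip}(G_k).$$
Almost surely the product decays exponentially and the first factor is at most $e^{o(n)}$. So $\varphi^{-n}(u_0)$ converges almost surely. Now (2.1) and Lemma 2.7, with $W_n=f(\varphi^{-n}(u_0))$, give (2.3). ∎

*Proof of Proposition 2.3.* Let $\psi$ satisfy (2.2) with $\theta\ne0$. By Lemma 2.4, $(\pi_n)$ has a limit point $\pi$. Iterating (2.2) gives $|\psi(u_0)|\le\pi(|\psi|)$. If $Y\sim\pi$ is independent of the cycle, invariance and (2.2) give
$$\mathbb E\big|e^{-\mathrm i\theta T}\psi(G(Y))-\psi(Y)\big|^2=0.$$
By continuity, $\psi(\Phi^1_{t_1}\circ\Phi^0_{t_0}(y))=e^{\mathrm i\theta(t_0+t_1)}\psi(y)$ for $y\in\operatorname{supp}\pi$ and $t_j\in\operatorname{supp}\mu_j$. The left side converges as $t_i\to\infty$. Hence $\psi=0$ on $\operatorname{supp}\pi$, and so $\psi(u_0)=0$. ∎

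### 2.3. The lemmas

We use three standard facts from renewal theory [10, Chapter XI].

- The number of $S_n$ in a unit interval has a second moment bounded independently of the interval.
- $\mathbb E|N_t/t-1/m|\to0$.
- If $T$ is non-arithmetic, then $\mathbb E\sum_ng(t-S_n)\to m^{-1}\int g$ (Blackwell's theorem).

The letters $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 2.4.** *Suppose the process is tight. For every $\epsilon>0$ there is a compact set $K$ with*
$$\sup_{t\in\mathbb R}\mathbb E\sum_n1\{\varphi^n(u_0)\notin K,\ t<S_n\le t+1\}\le\epsilon.\tag{2.5}$$
*The families $(\pi_n)_n$, $(\varphi^{N_t}(u_0))_t$, and $(\varphi^{N_t+1}(u_0),S_{N_t+1}-t)_t$ are tight. Under (a), the same statements hold with "bounded in probability" and "bounded" in place of "tight" and "compact".*

*Proof.* For $K_0\subset X$ and $\ell\in\mathbb N$, let $K_\ell$ be the set reached from $K_0$ by at most $2\ell$ flows, each run for time at most $\ell$. It is compact if $K_0$ is compact. Under (a), it is bounded if $K_0$ is bounded.

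Let $t\ge0$. If $u(t)\in K_0$ and $N_{t+1}-N_t\le\ell$, the sum in (2.5) vanishes for $K=K_\ell$. For suitable $K_0$ and $\ell$, the complementary event has uniformly small probability. Cauchy–Schwarz gives (2.5) for $t\ge0$, and adding $u_0$ to $K$ covers $t<0$.

Conditioning on the length of the current cycle gives
$$\sup_t\mathbb P(T_{N_t+1}>\ell)\le C\,\mathbb E[1+T;\,T>\ell],$$
which tends to zero as $\ell\to\infty$. If $u(t)\in K_0$ and $T_{N_t+1}\le\ell$, then $\varphi^{N_t+1}(u_0)\in K_\ell$ and $S_{N_t+1}-t\le\ell$. Finally, for $K$ as in (2.5),
$$\mathbb P(\varphi^{N_t}(u_0)\notin K)\le\mathbb P(T_{N_t+1}>\ell)+\ell\epsilon,\qquad \pi_n(K^c)\le\mathbb P(S_n>\ell n)+(\ell+1)\epsilon.$$
Since $\mathbb P(S_n>\ell n)\le m/\ell$, it suffices to choose $\ell$ large and then $\epsilon$ small. ∎

**Lemma 2.5.** *For every $\theta\in\mathbb R$, the functions in (2.4) satisfy $c_n-\hat g(\theta)\psi_n/m\to0$ uniformly on $X$.*

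*Proof.* Let $g$ be supported in $[-\ell,\ell]$. Unless $S_k$ is within $\ell$ of $0$ or of $nm$,
$$\int_0^{nm}e^{-\mathrm i\theta t}g(t-S_k)\,dt=\hat g(\theta)e^{-\mathrm i\theta S_k}1\{k\le N_{nm}\}.$$
The expected number of exceptional $k$ is bounded. Replacing $k\le N_{nm}$ by $k<n$ changes $o(n)$ terms in expectation. ∎

**Lemma 2.6.** *If (2.3) holds, then $\pi_n\to\pi$ weakly, $\pi$ is invariant, and $Z_t\to_d\bar Z_\pi$.*

*Proof.* The first two claims follow from Lemma 2.5 with $\theta=0$. Define
$$\Lambda_t(dy,ds)=\sum_n\mathbb P(\varphi^n(u_0)\in dy,\ t-S_n\in ds).$$
Take a nonnegative $g\in C_c(\mathbb R)$. By (2.3), both marginals of $g(s)\Lambda_t$ converge, so these measures are tight along any sequence $t\to\infty$. Product test functions identify their limit as $m^{-1}g(s)\,\pi(dy)\,ds$.

For bounded continuous $\phi$, conditioning on the completed cycles gives $\mathbb E\phi(Z_t)=\int\Theta\,d\Lambda_t$, where
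$$\Theta(y,s)=\mathbb E\big[\phi(\Phi^0_s(y),0,s);\,0\le s<\tau_0\big]+\mathbb E\big[\phi(\Phi^1_{s-\tau_0}\circ\Phi^0_{\tau_0}(y),1,s-\tau_0);\,\tau_0\le s<T\big].$$
This function is continuous at $(y,s)$ unless $s$ is zero or an atom of $\tau_0$ or $T$. Also $|\Theta|\le\|\phi\|_\infty\mathbb P(T>s)$. So the region $s>\ell$ contributes at most $C\sum_{k\ge\ell}\mathbb P(T>k)$, uniformly in $t$. Therefore
$$\mathbb E\phi(Z_t)\to\frac1m\iint\Theta(y,s)\,\pi(dy)\,ds=\mathbb E\phi(\bar Z_\pi).\qquad∎$$

**Lemma 2.7.** *Let $(W_n)$ be uniformly bounded with $W_n\to W$ almost surely, and let $T$ be non-arithmetic. Suppose that either $W=0$, or each $W_n$ is a function of the first $n$ cycles. Then*
$$\mathbb E\sum_nW_n\,g(t-S_n)\to\frac{\mathbb EW}m\int g.$$

*Proof.* Any fixed term of the sum tends to zero in mean. Hence, by Cauchy–Schwarz, every uniformly bounded sequence $(D_n)$ satisfies
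$$\limsup_{t\to\infty}\mathbb E\sum_n|D_n\,g(t-S_n)|\le C\Big(\mathbb E\sup_{n\ge k}|D_n|^2\Big)^{1/2}\quad\text{for each }k.$$
This settles the case $W=0$. In the other case, condition on the first $k$ cycles. Blackwell's theorem gives $\mathbb E\sum_nW_k\,g(t-S_n)\to m^{-1}\mathbb EW_k\int g$. Apply the displayed bound to $D_n=W_n-W_k$ and let $k\to\infty$. ∎

The next lemma covers the critical case. We stop the backward iteration the first time it contracts strongly, so its almost sure convergence is not needed.

**Lemma 2.8.** *Suppose that $\inf_n\operatorname{Lip}(\varphi^{-n})=0$ almost surely, that $T$ is non-arithmetic, and that (2.5) holds with bounded sets. Then (2.3) holds for some $\pi$, and there is no other invariant law.*

*Proof.* Let $\kappa=\min\{n\ge1:\operatorname{Lip}(\varphi^{-n})\le\epsilon\}$ and let $\pi^\epsilon$ be the law of $\varphi^{-\kappa}(u_0)$. Assume $|f|\le1$ and $\operatorname{Lip}(f)\le1$. By (2.1),
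$$F(u_0,t)=\mathbb E\sum_nf(\varphi^{-n}(u_0))\,g(t-S_n).$$
Replace $\varphi^{-n}$ by $\varphi^{-(n\wedge\kappa)}$. The cycles after $\kappa$ are independent of the first $\kappa$ cycles and have the original law. Conditioning on the first $\kappa$ cycles and using (2.1) again, the error is at most
$$\omega(\epsilon)=\sup_s\mathbb E\sum_j\big(2\wedge\epsilon\,d(\varphi^j(u_0),u_0)\big)\,|g(s-S_j)|.$$
By (2.5), $\omega(\epsilon)\to0$ as $\epsilon\to0$. Lemma 2.7 gives
$$\limsup_{t\to\infty}\Big|F(u_0,t)-\frac{\pi^\epsilon(f)}m\int g\Big|\le\omega(\epsilon).$$
Taking $\int g=m$, we get $|\pi^\epsilon(f)-\pi^{\epsilon'}(f)|\le\omega(\epsilon)+\omega(\epsilon')$ uniformly in $f$. The bounded Lipschitz metric on probability measures is complete [3, Chapter 8]. Hence $\pi^\epsilon$ has a limit $\pi$, and (2.3) follows.

If $\pi'$ is invariant, then $\int f(\varphi^{-n}(y))\,\pi'(dy)$ is a bounded martingale, a device due to Furstenberg [12]. Stopping it at $\kappa$ gives
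$$|\pi'(f)-\pi^\epsilon(f)|\le\int\big(2\wedge\epsilon\,d(y,u_0)\big)\,\pi'(dy)\to0.$$
Thus $\pi'=\pi$. ∎

**Lemma 2.9.** *Hypothesis (b) implies hypothesis (c).*

*Proof.* This is the Banach–Steinhaus argument. Let $\mathcal L_tv=\varphi^{N_t}(v)-\varphi^{N_t}(0)$, a random bounded linear operator. Fix $\epsilon>0$. The sets
$$\{v:\sup_t\mathbb P(\|\mathcal L_tv\|>k)\le\epsilon\},\qquad k\in\mathbb N,$$
are closed by Fatou's lemma, and they cover $X$ by Lemma 2.4. By Baire's theorem, one of them contains a closed ball of some radius $\delta>0$. Subtracting the center and scaling gives $\sup_t\mathbb P(\|\mathcal L_tv\|>2k\|v\|/\delta)\le2\epsilon$ for all $v$. ∎

The last lemma is a renewal version of a classical principle: equicontinuity and compactness lead to almost periodicity [7, 15]. We use Fréchet's theorem [1, Section 4.7]. It states that a bounded continuous function on $[0,\infty)$ whose forward translates are relatively compact in the supremum norm is the sum of an almost periodic function and a function tending to zero.

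**Lemma 2.10.** *Under (c), the functions $(y,t)\mapsto F(y,s+t)$, $s\in\mathbb R$, are uniformly bounded and equicontinuous on $X\times\mathbb R$. If the process is also tight, then $F(u_0,t)=p(t)+o(1)$ with $p$ almost periodic.*

*Proof.* The first renewal fact shows that $F$ is bounded, and uniformly continuous in $t$ uniformly in $y$. Choose $\delta>0$ with $\mathbb P(T>\delta)\ge1/2$. If $t-\delta\le S_n\le t$ and $T_{n+1}>\delta$, then $N_t=n$. By independence,
$$\mathbb E\sum_n\big(1\wedge d(\varphi^n(y),\varphi^n(y'))\big)1\{t-\delta\le S_n\le t\}\le2\,\mathbb E\big[1\wedge d(\varphi^{N_t}(y),\varphi^{N_t}(y'))\big].$$
Cover the support of $g$ by finitely many intervals of length $\delta$. Then (c) gives equicontinuity.

Let $g$ be supported in $[-\ell,\ell]$. For $s>\ell$ and $t\ge0$, the terms of $F(u_0,s+t)$ with $n\le N_t$ vanish. The strong Markov property at $N_t+1$ gives
$$F(u_0,s+t)=\mathbb E\,F\big(\varphi^{N_t+1}(u_0),\ s-(S_{N_t+1}-t)\big).\tag{2.6}$$
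By Arzelà–Ascoli, every sequence $s_j>\ell$ has a subsequence along which $F(\cdot,s_j+\cdot)$ converges uniformly on compact sets. By (2.6) and Lemma 2.4, $F(u_0,s_j+t)$ then converges uniformly in $t\ge0$. The translates with $0\le s\le\ell$ form a compact set by uniform continuity. Fréchet's theorem applies. ∎

## 3. PDEs with randomly switching boundary conditions

### 3.1. General setup

Let $A_0$ and $A_1$ be nonpositive self-adjoint operators on a real separable Hilbert space $H$. Consider semiflows
$$\Phi^i_t(v)=e^{A_it}v+h_i(t),$$
where $h_i$ is continuous, $h_i(0)=0$, and $h_i(t+s)=e^{A_is}h_i(t)+h_i(s)$. In particular $\|h_i(t)\|\le C(1+t)$.

In a PDE, $A_i$ is the elliptic operator with the homogeneous form of the $i$th boundary condition, and $h_i$ solves the inhomogeneous problem with zero initial data. This is the setting of [18, Section 3.1]. We drop the spectral gap and the almost sure bound on $\|u(t)\|$ assumed in [18, Section 3.2].

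Write $G(v)=Lv+b$, where
$$L=e^{A_1\tau_1}e^{A_0\tau_0},\qquad b=e^{A_1\tau_1}h_0(\tau_0)+h_1(\tau_1).$$
Put $M_i=\mathbb Ee^{A_i\tau_i}$, $B_i=I-M_i$, and $M=\mathbb EL=M_1M_0$. Define
$$\mathcal E(w)=\langle(B_0+B_1)w,w\rangle,\qquad \|v\|_*=\sup\{\langle v,w\rangle:\mathcal E(w)\le1\}\in[0,\infty].$$
For Laplacians, $\|\cdot\|_*$ resembles a homogeneous $H^{-1}$ norm at low frequencies and the $L^2$ norm at high frequencies. Let $P$ be the orthogonal projection onto $\ker A_0\cap\ker A_1=\{\mathcal E=0\}$.

For $\lambda\ge0$ we have $1-e^{-\lambda t}\le(1+t)(1\wedge\lambda)$. By concavity, $1-\mathbb Ee^{-\lambda\tau_i}\ge c(1\wedge\lambda)$. Hence
$$0\le I-e^{A_it}\le C(1+t)B_i.\tag{3.1}$$
Cauchy–Schwarz for nonnegative forms now gives
$$\|(I-e^{A_it})v\|_*^2\le C(1+t)\langle(I-e^{A_it})v,v\rangle,\qquad \|B_iv\|_*^2\le\langle B_iv,v\rangle.\tag{3.2}$$
Also $\|v\|^2\le2\|v\|_*^2$.

### 3.2. Bounded solutions converge

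**Theorem 3.1.** *Let $T$ be non-arithmetic. The following are equivalent.*

(i) *$Z_t$ converges in distribution for every $u_0\in H$.*

(ii) *The process is bounded in probability for some $u_0$.*

(iii) *There is an invariant law.*

*If $Y$ has any invariant law, the limit is $\bar Z_\pi$, where $\pi$ is the law of $(I-P)Y+Pu_0$.*

The convergence is for the norm topology of $H$, so we need strong convergence of the linear parts. This can fail for deterministic products of positive contractions [20]. The next proof adapts Sakai's argument for projections [22]; see also [19].

**Lemma 3.2.** *For each $v\in H$, $L_n\cdots L_1v\to Pv$ almost surely.*

*Proof.* List the holding times as $t_1,t_2,\ldots$ and their modes as $i_1,i_2,\ldots$. Put $U_k=e^{A_{i_k}t_k}$, $v_0=v$, $v_k=U_kv_{k-1}$, and $D_k=\langle(I-U_k)v_{k-1},v_{k-1}\rangle$. Since $0\le U_k\le I$,
$$\|v_k-v_{k-1}\|^2\le D_k\le\|v_{k-1}\|^2-\|v_k\|^2.$$
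Consequently
$$\sum_k\mathbb E\langle B_{i_k}v_{k-1},v_{k-1}\rangle=\sum_k\mathbb ED_k\le\|v\|^2.\tag{3.3}$$
Moreover,
$$\mathcal E(v_{k-1})\le\langle B_{i_k}v_{k-1},v_{k-1}\rangle+2\langle B_{i_{k+1}}v_k,v_k\rangle+2D_k.$$
So $\sum_k\mathcal E(v_k)<\infty$ almost surely, and in particular $\liminf_n n\,\mathcal E(v_n)=0$.

Since $U_kP=PU_k=P$, we may assume $Pv=0$. Every weak limit point $w$ of $(v_n)$ then satisfies $Pw=0$ and $\mathcal E(w)=0$. So $v_n\to0$ weakly. By Cauchy–Schwarz and (3.1),
$$|\langle v-v_n,v_n\rangle|\le\sum_{k\le n}D_k^{1/2}\langle(I-U_k)v_n,v_n\rangle^{1/2}\le C\|v\|\Big(\mathcal E(v_n)\sum_{k\le n}(1+t_k)\Big)^{1/2}.$$
By the law of large numbers, the right side tends to zero along a subsequence. Along it, $\|v_n\|^2=\langle v,v_n\rangle+o(1)\to0$. Since $\|v_n\|$ is nonincreasing, the lemma follows. ∎

*Proof of Theorem 3.1.* Theorem 2.1(i) shows that (i) implies (ii).

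Assume (ii). Hypothesis (a) holds, so $(\pi_n)$ is bounded in probability by Lemma 2.4. Closed balls of $H$ are weakly compact and metrizable. By Prokhorov's theorem for the weak topology [3, Section 8.6], a subsequence of the characteristic functionals $\hat\pi_n$ converges pointwise to that of a Borel probability measure. This measure is invariant, because
$$\mathbb E\big[e^{\mathrm i\langle w,b\rangle}\hat\pi_n(L^*w)\big]-\hat\pi_n(w)=O(1/n)\quad\text{for all }w\in H.$$

Assume (iii), and let $Y$ have an invariant law and be independent of the cycles. The random walk $\sum_{k\le n}Pb_k=P\varphi^n(Y)-PY$ is bounded in probability, so $Pb=0$ almost surely. Hence $Y'=(I-P)Y+Pu_0$ also has an invariant law $\pi$. By Lemma 3.2, $\varphi^n(u_0)-\varphi^n(Y')\to0$ almost surely. Lemma 2.7 and (2.1) give
$$F(u_0,t)=\mathbb E\sum_nW_n\,g(t-S_n)+o(1),\qquad W_n=\int f(\varphi^{-n}(y))\,\pi(dy).$$
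Here $(W_n)$ is a bounded martingale with mean $\pi(f)$. A second application of Lemma 2.7 gives (2.3). ∎

### 3.3. A criterion in terms of the mean

**Theorem 3.3.** *Let $T$ be non-arithmetic with $\mathbb P(T>t)=O(t^{-3})$. Then $Z_t$ converges in distribution if and only if both of the following hold.*

(M) *The equation $y=My+\mathbb Eb$ has a solution $y\in H$.*

(V) *$\|h_i(1)\|_*<\infty$ for at least one $i$.*

*In that case $\pi$ has a finite second moment and mean $(I-P)y+Pu_0$. If either flow has a steady state, then (V) holds, and convergence is equivalent to (M) alone.*

Condition (M) asks for a fixed point of the mean cycle map, and (V) controls the fluctuations around it. We first prove two lemmas.

**Lemma 3.4.** *If $\mathbb ET^2<\infty$, then for all $v\in H$,*
$$c\|v\|_*^2\le\sum_{n\ge0}\mathbb E\|L_n\cdots L_1v\|^2\le C\|v\|_*^2.$$
*The constants depend only on $\mu_0$ and $\mu_1$.*

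*Proof.* Put $V_i=M_i^{1/2}M_{1-i}M_i^{1/2}$ and $Q_i^n=M_i^{1/2}\sum_{k<n}V_i^kM_i^{1/2}$. Then $Q_i^0=0$ and
$$Q_i^{n+1}=M_i+M_iQ_{1-i}^nM_i.$$
We claim that $q:=\langle Q_i^nv,v\rangle\le\|v\|_*^2$. Let $w=M_i^{1/2}v$ and $z=\sum_{k<n}V_i^kw$, so that $q=\langle w,z\rangle=\langle v,M_i^{1/2}z\rangle$. We have
$$\mathcal E(M_i^{1/2}z)=\langle(2M_i-M_i^2-V_i)z,z\rangle\le\langle(I-V_i)z,z\rangle=\langle w-V_i^nw,z\rangle\le q.$$
If $\|v\|_*<\infty$, this gives $q\le\|v\|_*\sqrt q$, which proves the claim.

Let $U=e^{A_i\tau_i}$. The vector $(U-M_i)v$ is centered. By (3.1) and (3.2), $\mathbb E\|(U-M_i)v\|_*^2\le C\langle B_iv,v\rangle$. The claim and the recursion therefore give
$$\mathbb E\langle Q_{1-i}^nUv,Uv\rangle\le\langle Q_i^{n+1}v,v\rangle-\|v\|^2+C\langle B_iv,v\rangle.$$
In the notation of Lemma 3.2, apply this to $v_{k-1}$ with $i=i_k$ and $n=N-k$, and sum over $1\le k\le N$. The terms containing $Q$ telescope. By (3.3),
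$$\sum_{k<N}\mathbb E\|v_k\|^2\le\langle Q_0^Nv,v\rangle+C\|v\|^2\le C\|v\|_*^2.$$
This proves the upper bound.

For the lower bound, suppose the sum in the lemma equals $s^2<\infty$. Put $w=M_0^{1/2}v$. Since $V_0^nw=M_0^{1/2}M^nv$, Jensen's inequality gives $\sum_n\|V_0^nw\|^2\le s^2$. By the spectral theorem,
$$\langle w,z\rangle^2\le s^2\langle(I-V_0^2)z,z\rangle\le2s^2\langle(I-V_0)z,z\rangle\quad\text{for all }z.$$
Using $(I-M_0^{1/2})^2\le B_0$, we find
$$\langle(I-V_0)z,z\rangle=\langle B_0z,z\rangle+\|B_1^{1/2}M_0^{1/2}z\|^2\le3\mathcal E(z).$$
Hence $\|w\|_*\le\sqrt6\,s$. The same operator inequality gives $\|v-w\|_*\le\|v\|\le s$. ∎

**Lemma 3.5.** *Let $f_i=h_i(1)$. If $\mathbb P(T>t)=O(t^{-3})$, then*
$$b=\tau_0f_0+\tau_1f_1+\rho\quad\text{with}\quad\mathbb E\|\rho\|_*^2<\infty.$$
*Moreover, $\|(I-M)y\|_*^2\le\mathbb E\|(I-L)y\|_*^2\le C\|y\|^2$ for all $y$.*

*Proof.* The last statement follows from Jensen's inequality, (3.2), and the identity
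$$I-L=(I-e^{A_0\tau_0})+(I-e^{A_1\tau_1})e^{A_0\tau_0}.$$

For the first, start from $\int_0^1(h_i(t+s)-h_i(s))\,ds=\int_0^t(h_i(1+s)-h_i(s))\,ds$. The semigroup law turns this into
$$h_i(t)-tf_i=\int_0^1(I-e^{A_is})h_i(t)\,ds-\int_0^t(I-e^{A_is})f_i\,ds.$$
By (3.2), the first integral has $*$-norm at most $C(1+t)$. Let $\sigma_i$ be the spectral measure of $-A_i$ at $f_i$. The squared $*$-norm of the second integral is at most
$$C\int_{(0,\infty)}\frac{t^2(1\wedge\lambda t)^2}{1\wedge\lambda}\,\sigma_i(d\lambda).$$
The tail bound gives $\mathbb E[\tau_i^2(1\wedge\lambda\tau_i)^2]\le C(1\wedge\lambda)$. Hence $\mathbb E\|h_i(\tau_i)-\tau_if_i\|_*^2<\infty$.

The remaining part of $\rho$ is $(e^{A_1\tau_1}-I)h_0(\tau_0)$. Its squared $*$-norm is at most $C(1+\tau_1)(1+\tau_0)^2$, which is integrable by independence. ∎

*Proof of Theorem 3.3.* If $\Phi^i$ has a steady state $v$, then $f_i=(I-e^{A_i})v$, and (V) follows from (3.2).

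For $0<\beta\le1$, let $\chi_k$ be independent Bernoulli($\beta$) variables, independent of the cycles. Put $\Pi_0=I$, $\Pi_n=(\chi_1L_1)\cdots(\chi_nL_n)$, and
$$\mathcal N(v)^2=\sum_{n\ge0}\mathbb E\|\Pi_nv\|^2=\sum_{n\ge0}\beta^n\,\mathbb E\|L_n\cdots L_1v\|^2.$$
Then $\mathcal N(v)\le C\|v\|_*$ by Lemma 3.4. For $\beta<1$, $\mathcal N$ is a Hilbert norm with $(1-\beta)\mathcal N(v)^2\le\|v\|^2$. All constants below are independent of $\beta$.

If $y=\beta My+\mathbb Eb$, then $\eta_k=\chi_kL_ky+b_k-y$ is centered, and
$$\sum_{k=1}^n\Pi_{k-1}b_k+\Pi_ny=y+\sum_{k=1}^n\Pi_{k-1}\eta_k.\tag{3.4}$$
The sum on the right is a martingale whose second moment increases to $\mathbb E\mathcal N(\eta)^2$.

*Sufficiency.* Take $\beta=1$ and $y$ from (M). By Lemma 3.5, the vector $m_0f_0+m_1f_1=(I-M)y-\mathbb E\rho$ has finite $*$-norm. By (V), both $f_0$ and $f_1$ do. So $\mathbb E\|\eta\|_*^2<\infty$.

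The left side of (3.4) is $\varphi^{-n}(y)$, which therefore converges almost surely and in mean square. Its limit has an invariant law with mean $y$. Theorem 3.1 gives convergence and the statements about $\pi$.

*Necessity.* By Theorem 3.1 there is a variable $Y$ with an invariant law, which we take independent of the cycles. Since $\|\varphi^n(0)\|\le\|\varphi^n(Y)\|+\|Y\|$, there is an $R$ such that
$$\mathbb P(\|\varphi^{-n}(0)\|>R)\le1/5\quad\text{for all }n.\tag{3.5}$$

Let $\beta<1$, $y=(I-\beta M)^{-1}\mathbb Eb$, and $\Sigma=\sum_k\Pi_{k-1}b_k$. The variable $\Sigma$ is $\varphi^{-n}(0)$ at an independent geometric index $n$. So $\mathbb P(\|\Sigma\|>R)\le1/5$. By (3.4),
$$\mathbb E\|\Sigma\|^2=\|y\|^2+\mathbb E\mathcal N(\eta)^2<\infty.\tag{3.6}$$

We bound this second moment by the stopping argument of Hoffmann-Jørgensen [14]. Let $\nu$ be the first index at which a partial sum of $\Sigma$ has norm greater than $2R$. On $\{\nu<\infty\}$, the rest of the series is $\Pi_\nu\Sigma'$, where $\Sigma'$ is an independent copy of $\Sigma$. Since $\|\Pi_\nu\|\le1$,
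$$\tfrac45\,\mathbb P(\nu<\infty)\le\mathbb P(\|\Sigma\|>R)\le\tfrac15.$$
Put $\Xi=\sup_k\|\Pi_{k-1}b_k\|$. Then $\|\Sigma\|\le2R+\Xi+1\{\nu<\infty\}\|\Sigma'\|$. Taking $L^2$ norms and using $\mathbb P(\nu<\infty)\le1/4$, we obtain
$$(\mathbb E\|\Sigma\|^2)^{1/2}\le4R+2(\mathbb E\,\Xi^2)^{1/2}.\tag{3.7}$$
For any $\ell$, bounding the supremum over long cycles by a sum gives
$$\mathbb E\,\Xi^2\le\mathbb E\sup_k\big(\|\Pi_{k-1}b_k\|^2\,1\{T_k\le\ell\}\big)+\mathbb E[\mathcal N(b)^2;\,T>\ell].\tag{3.8}$$
Write $\Gamma=\mathcal N(f_0)^2+\mathcal N(f_1)^2$. Since $\|b\|\le C(1+T)$, Lemma 3.5, (3.7), and (3.8) yield
$$\mathbb E\|\Sigma\|^2\le C(1+\ell^2)+C\,\Gamma\,\mathbb E[T^2;\,T>\ell].\tag{3.9}$$

Next we bound $\Gamma$. We have
$$\begin{aligned}(\tau_0-m_0)f_0+(\tau_1-m_1)f_1&=\eta-(\chi-\beta)Ly-\beta(L-M)y-(\rho-\mathbb E\rho),\\ m_0f_0+m_1f_1&=(1-\beta)y+\beta(I-M)y-\mathbb E\rho.\end{aligned}$$
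Estimate $(\chi-\beta)Ly$ and $(1-\beta)y$ using $(1-\beta)\mathcal N(v)^2\le\|v\|^2$. Estimate the other terms by Lemma 3.5 and (3.6). This gives
$$\operatorname{Var}(\tau_0)\,\mathcal N(f_0)^2+\operatorname{Var}(\tau_1)\,\mathcal N(f_1)^2+\mathcal N(m_0f_0+m_1f_1)^2\le C(1+\mathbb E\|\Sigma\|^2).$$
At least one variance is positive, because $T$ is non-arithmetic. Hence $\Gamma\le C(1+\mathbb E\|\Sigma\|^2)$.

For large $\ell$, the last term of (3.9) can now be absorbed. So $\mathbb E\|\Sigma\|^2$, $\|y\|$, and $\Gamma$ remain bounded as $\beta\uparrow1$. Any weak limit point of $y$ solves (M). Monotone convergence and the lower bound in Lemma 3.4 give (V). ∎

## 4. Examples

### 4.1. Example 1: flux/absorption switching in an exterior domain

Let $D=\{x\in\mathbb R^n:|x|>1\}$ and $H=L^2(D)$. Mode 0 has the boundary condition $\partial_\nu u=1$, where $\nu$ points out of $D$, and is left at rate $r_0$. Mode 1 has the boundary condition $u=0$ and is left at rate $r_1$.

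Thus $A_0$ and $A_1$ are the Neumann and Dirichlet Laplacians, and neither has a spectral gap. We have $h_1=0$ and
$$h_0(t)=(I-e^{A_0t})\zeta+\int_0^te^{A_0s}\Delta\zeta\,ds,$$
where $\zeta\in C_c^\infty(\overline D)$ satisfies $\partial_\nu\zeta=1$.

By Theorem 3.3, convergence is equivalent to (M). Put $y_1=y$ and $y_0=\mathbb E\Phi^0_{\tau_0}(y_1)$. Since $M_i=r_i(r_i-A_i)^{-1}$, condition (M) is the first-moment system (compare [17])
$$\Delta y_0=r_0(y_0-y_1),\quad \Delta y_1=r_1(y_1-y_0)\ \text{ in }D,\qquad \partial_\nu y_0=1,\quad y_1=0\ \text{ on }\partial D.\tag{4.1}$$
If $Mv=v$, then $\|M_0v\|=\|v\|$, so $v\in\ker A_0=\{0\}$. An $L^2$ solution of (4.1) is therefore unique, and hence radial.

Put $r=r_0+r_1$, $w=(r_1y_0+r_0y_1)/r$, and $z=y_0-y_1$. Then $\Delta w=0$ and $\Delta z=rz$. So $z$ is a multiple of $|x|^{1-n/2}K_{n/2-1}(\sqrt r|x|)$, where $K$ denotes the modified Bessel function. The boundary conditions become
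$$z(1)=\frac r{r_1}w(1),\qquad -w'(1)+\frac{r_0}{r_1}\gamma\,w(1)=1,\qquad\text{where }\gamma=\sqrt r\,\frac{K_{n/2}(\sqrt r)}{K_{n/2-1}(\sqrt r)}.$$
In particular $w\ne0$. A nonzero radial harmonic function in $L^2(D)$ exists only for $n\ge5$. For every $n\ge3$, the function
$$w(x)=\frac{|x|^{2-n}}{n-2+\gamma r_0/r_1}\tag{4.2}$$
gives a classical solution of (4.1). Hence the process converges in $L^2(D)$ exactly when $n\ge5$.

For any $n\ge3$, take this classical solution and consider $u-y_1$. It evolves in $L^2(D)$ with the same operators $A_i$ and with
$$\tilde h_0(t)=(I-e^{A_0t})z+r_0\int_0^te^{A_0s}z\,ds,\qquad \tilde h_1(t)=-r_1\int_0^te^{A_1s}z\,ds.$$
Condition (M) holds with $y=0$. To check (V), let $\phi=\int_0^1e^{A_1s}v\,ds\in H_0^1(D)$. Since $z$ decays exponentially, Hardy's inequality and the spectral theorem give
$$|\langle\tilde h_1(1),v\rangle|=r_1|\langle z,\phi\rangle|\le C\,\big\||x|z\big\|\,\|\nabla\phi\|\le C\,\mathcal E(v)^{1/2}.$$
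Thus $u(t)-w$ converges in distribution in $L^2(D)$ whenever $u_0-w\in L^2(D)$.

For exponential holding times $a^i=_d\tau_i$, so the limiting mean of $u$ is $(r_1y_0+r_0y_1)/r=w$. In three dimensions, $\gamma=1+\sqrt{r_0+r_1}$.

### 4.2. Example 2: the threshold in Theorem 2.1

Let $X=L^2((0,\infty),(1+\epsilon s)^{-2}ds)$ and $(\Phi^i_tv)(s)=v(s+t)$ for both $i$. Let $\tau_0$ and $\tau_1$ be standard exponential. Comparing weights gives $1\le\operatorname{Lip}(\varphi^n)\le1+\epsilon S_n$. Therefore
$$\mathbb E\log\operatorname{Lip}(G)\le2\epsilon,\qquad \tfrac1n\,\mathbb E\log\operatorname{Lip}(\varphi^n)\to0.$$

Take $u_0(s)=\sin\log(1+s)$. Then $u(t)$ is deterministic. By dominated convergence, its distance from the constant function $\sin\log(1+t)$ tends to zero. The orbit is thus relatively compact and does not converge.

Suppose $\psi$ satisfies (2.2) with $\theta\ne0$. We have
$$\|u(S_n)-u(2n)\|\le C\Big|\log\frac{1+S_n}{1+2n}\Big|\to0\quad\text{almost surely}.$$
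Since $\psi$ is uniformly continuous on the closure of the orbit,
$$\psi(u_0)=\mathbb E\big[e^{-\mathrm i\theta S_n}\psi(u(S_n))\big]=\psi(u(2n))\,(1+\mathrm i\theta)^{-2n}+o(1)\to0.$$
So the process is tight and non-resonant.

Hence the bound $0$ in (a) cannot be raised, and (a) cannot be replaced by a nonpositive Lyapunov exponent. Also, (b) cannot be weakened to tightness from one initial condition. Restricting the flows to the compact closure of the orbit shows that the affine structure in (b) is needed as well.

### 4.3. The tail condition in Theorem 3.3

**Proposition 4.1.** *Let $\tau_1=1$, and let $\mu_0$ be any law with finite variance such that $T$ is non-arithmetic and $\limsup_{t\to\infty}t^3\,\mathbb P(\tau_0>t)=\infty$. There are flows as in Section 3.1 that satisfy (M) and (V), but for which $u(t)$ is not bounded in probability.*

*Proof.* We first construct a system on $\mathbb R^2$, with orthonormal basis $p,p^\perp$. For $0<\lambda\le1$ and $0<\alpha\le\pi/3$, let $p_\alpha=(\cos\alpha)p+(\sin\alpha)p^\perp$ and
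$$A_0=-\lambda\,p_\alpha\otimes p_\alpha,\qquad A_1=-p\otimes p,\qquad q(t)=m_0\frac{1-e^{-\lambda t}}{1-\mathbb Ee^{-\lambda\tau_0}}-t.$$
Define
$$h_0(t)=tp+q(t)(\cos\alpha)p_\alpha,\qquad h_1(t)=-\frac{m_0}{e-1}(1-e^{-t})p.$$
The component of $h_0(t)$ along $p_\alpha$ is a multiple of $1-e^{-\lambda t}$, and its orthogonal component is linear in $t$. So the semigroup law holds. The flow $\Phi^1$ has the steady state $-m_0p/(e-1)$, and $b=e^{A_1}(h_0(\tau_0)-m_0p)$ is centered.

The constants below depend only on $\mu_0$. We have $|q(t)|\le Ct$ for all $t$, and $|q(t)|\ge t/2$ for $t\ge C_0/\lambda$. Also
$$\langle b,p^\perp\rangle=q(\tau_0)\cos\alpha\sin\alpha,\qquad \mathcal E(p^\perp)\le m_0\lambda\sin^2\alpha.$$
Consequently
$$\mathbb E\|b\|_*^2\ge c\,\lambda^{-3}\,\mathbb P(\tau_0>C_0/\lambda).\tag{4.3}$$

In the other direction, $b$ is a combination of $p$ and $p_\alpha$ with coefficients bounded by $CT$. Since $\|p\|_*^2\le C$ and $\|p_\alpha\|_*^2\le C/\lambda$, we get $\|b\|_*^2\le CT^2/\lambda$.

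Furthermore, $Lp=ap+a'p^\perp$ with $0\le a\le1/2$ and $|a'|\le\alpha$. By induction, $\|\Pi_kp\|\le2^{-k}+2\alpha$. As $\|p_\alpha-p\|\le\alpha$, it follows that $\|\Pi_{k-1}b_k\|\le CT_k(2^{-k}+\alpha)$. Now (3.8) and Lemma 3.4 give
$$\mathbb E\,\Xi^2\le C\big(1+\alpha^2\ell^2+\lambda^{-1}\mathbb E[T^2;\,T>\ell]\big).$$
Given $\lambda$, choose $\ell$ and then $\alpha$ so that the bracket is at most $3$.

Take the direct sum of such systems with parameters $\lambda_j$, and multiply $h_0$ and $h_1$ in the $j$th summand by $2^{-j}$. By hypothesis we can choose the $\lambda_j$ so that
$$4^{-j}\lambda_j^{-3}\,\mathbb P(\tau_0>C_0/\lambda_j)\to\infty.$$
Condition (M) holds with $y=0$. Condition (V) holds because $\Phi^1$ has a steady state.

Suppose $u(t)$ were bounded in probability. By Theorem 3.1, (3.5) would hold for some $R$, and the same $R$ would serve for every summand. The derivation of (3.6)–(3.8) used only (3.5) and $\mathbb ET^2<\infty$. Apply (3.6) and (3.7) in the $j$th summand, where $y=0$ and $\eta=b$, and let $\beta\uparrow1$. Lemma 3.4 and (4.3) give
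$$c\,4^{-j}\lambda_j^{-3}\,\mathbb P(\tau_0>C_0/\lambda_j)\le(4R+C)^2\quad\text{for all }j,$$
which is a contradiction. ∎
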